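\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{sectsty}
\sectionfont{\large}
\subsectionfont{\normalsize}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\large \bf A short proof of the point vortex approximation for viscous 2D flows}\\[2em]
{\bf Abstract:}
We consider 2D Navier--Stokes solutions whose initial vorticity lies in $L^p$, $p>2$, and is concentrated around $N$ points at a scale $\eps$ in the Wasserstein sense. Ceci and Seis proved that such solutions follow the Helmholtz--Kirchhoff point vortices up to an error of order $\eps+\sqrt{\nu t}$, with no relation between $\eps$ and the viscosity $\nu$. We give a short proof of their full theorem, including the logarithmic time scale. It consists of one Gronwall estimate for one weighted moment, and it needs neither an iteration over radii nor a separate analysis of the centers of vorticity.
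\end{flushleft}

\section{Introduction}

In a planar fluid of small viscosity, vorticity often gathers in a few small cores. Seen from a distance, each core induces almost the same velocity as a point carrying its circulation. One therefore expects the cores to move according to the system of ordinary differential equations that goes back to Helmholtz \cite{Helmholtz} and Kirchhoff \cite{Kirchhoff}. To justify this picture, one has to show that the cores do not disperse.

For the Euler equation, this was achieved by Marchioro and Pulvirenti \cite{MP83,MP93}. Their method combines a bound on the second moment of each vortex with a bound on the vorticity far from its center. It was carried over to viscous flows in \cite{Marchioro90,Marchioro98,CetroneSerafini}, for bounded initial vorticities with small supports. If the initial datum is exactly a sum of Dirac masses, Gallay \cite{Gallay11} described the solution much more precisely in terms of Lamb--Oseen vortices, and Nguyen \cite{Nguyen} recently recovered Gallay's convergence rate without asymptotic expansions.

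The subject of this note is a theorem of Ceci and Seis \cite{CeciSeis}. It allows for unbounded vorticities of arbitrary shape that are concentrated only in the Wasserstein sense, and it treats the concentration scale and the viscosity as independent parameters. The proof in \cite{CeciSeis} couples three estimates, for the variance of each vortex, for the position of its center, and for its outer mass. The last one is the hardest. It is obtained by an iteration over logarithmically many radii, whose parameters are tuned separately in several regimes of $\eps$ and $\nu$.

We replace these three estimates by a single one. The second moment cannot be propagated by itself, because stray vorticity from two different vortices may meet and interact through the singularity of the Biot--Savart kernel. We remove this singularity at a distance $h$ that is a high power of the core size, which changes the velocity only by an admissible error. The remaining velocity is at most of order $1/h$, so we add to the second moment a penalty $h^{-2}$ for stray vorticity. The penalty is switched on by a high power of a cut-off function with a growing radius. The growth of the radius compensates for the drift due to the other vortices, and the high power makes diffusion and self-interaction harmless. All moments are taken around the point vortices themselves.

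Several ingredients are borrowed. The symmetrization of the self-interaction against a radial test function belongs to the Marchioro--Pulvirenti method. Combining the initial $L^p$ bound with parabolic smoothing is an idea from \cite{CeciSeis}, where the kernel is also cut off, though at a fixed distance. For Euler flows with vorticity of one sign, Iftimie, Sideris and Gamblin \cite{ISG} controlled the outer mass by means of a weight that dominates its own second derivative, and also by high moments. Zbarsky \cite{Zbarsky} and Meyer \cite{Meyer} used high moments for several inviscid vortices, and time-dependent weights that are flat near the other vortices appear in \cite{Gallay11,Nguyen}. Our contribution is the choice of truncation and weight for which the whole problem reduces to one linear differential inequality. No estimate from these papers is used.

\medskip

\emph{Organization of the paper.} Section \ref{Sec2} contains the hypotheses and the statements, which are proved in Section \ref{Sec3}. The appendix recalls the proof of a classical smoothing estimate.

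\section{Mathematical setting}\label{Sec2}

The vorticity $\omega$ and the velocity $u$ of a fluid with viscosity $\nu>0$ satisfy
\begin{equation}\label{NS}
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega,\qquad u=K*\omega,\qquad K(z)=\frac1{2\pi}\frac{z^\perp}{|z|^2},
\end{equation}
in $(0,\infty)\times\R^2$. For an initial datum $\bar\omega\in L^1\cap L^p(\R^2)$ with $p>2$, there is a unique global solution. It is smooth for $t>0$, and its $L^1$ and $L^p$ norms do not increase \cite{BenArtzi,Gallay12}. In particular, the divergence-free field $u$ is bounded.

Let $\bar\omega=\bar\omega_1+\dots+\bar\omega_N$, where each $\bar\omega_i\in L^1(\R^2)$ has one sign and has intensity $a_i=\int\bar\omega_i\,dx\neq0$. The vortex components are defined by
\begin{equation}\label{comp}
\partial_t\omega_i+u\cdot\nabla\omega_i=\nu\Delta\omega_i,\qquad \omega_i(0)=\bar\omega_i .
\end{equation}
This linear equation preserves sign, integral and finiteness of the second moment. Thus $\omega=\sum_i\omega_i$, and each $\omega_i(t)/a_i$ is a probability density. Its center and its $2$-Wasserstein distance to a Dirac mass at $Y$ are given by
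\[
X_i(t)=\frac1{a_i}\int x\,\omega_i(t,x)\,dx,\qquad
W_2\left(\frac{\omega_i(t)}{a_i},\delta_Y\right)^2=\frac1{a_i}\int|x-Y|^2\omega_i(t,x)\,dx .
\]

We compare the components with a solution of the point vortex system
\begin{equation}\label{pvs}
\dot Y_i=\sum_{j\ne i}a_jK(Y_i-Y_j),\qquad Y_i(0)=\bar Y_i,
\end{equation}
and we suppose that, for some $T_c\in(0,\infty]$ and $d>0$,
\begin{equation}\label{sep}
|Y_i(t)-Y_j(t)|\ge d\qquad\text{for all $i\ne j$ and $t\le T_c$.}
\end{equation}

The hypotheses on the initial data are those of \cite{CeciSeis}. First, the components are concentrated at the scale $\eps$, and the $L^p$ norm is at most polynomially large: for a fixed $\gamma>0$ and all $i$,
\begin{equation}\label{H1}
W_2\left(\frac{\bar\omega_i}{a_i},\delta_{\bar Y_i}\right)\le\eps,\qquad \|\bar\omega\|_{L^p}\le\eps^{-\gamma}.
\end{equation}
Second, little vorticity lies far from the centers:
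\begin{equation}\label{H2}
\frac1{a_i}\int_{B_R(X_i(0))^c}\bar\omega_i\,dx\le\eps^\beta,\qquad R=R_0(\eps+\sqrt\nu)^\delta,
\end{equation}
where $0<R_0\le d/12$ and $\delta\in[0,1/2)$.

The main result is Theorem 1 of \cite{CeciSeis}, here with an explicit lower bound on the time.

\begin{theorem}\label{T1}
There are constants $\eps_0,\nu_0\in(0,1)$, $\beta_0>1$ and $C,\Lambda>0$, depending only on $N$, $a_1,\dots,a_N$, $d$, $p$ and $\gamma$, with the following property. Let $\eps\in(0,\eps_0)$, $\nu\in(0,\nu_0)$ and $\beta\ge\beta_0$, and assume \eqref{sep}, \eqref{H1} and \eqref{H2}. Then
\[
W_2\left(\frac{\omega_i(t)}{a_i},\delta_{Y_i(t)}\right)\le Ce^{\Lambda t}\big(\eps+\sqrt{\nu t}\big)
\]
for all $i$ and all $t\in[0,T]$, where the time $T\le T_c$ satisfies
\begin{equation}\label{Tbound}
T\ge\min\left\{T_c,\ \frac1\Lambda\log\frac53+\frac{\min\{\delta,1/20\}}{\Lambda}\log\frac1{\eps+\sqrt\nu}\right\}.
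\end{equation}
In particular, $T$ is bounded below by a positive constant independent of $\eps$, $\nu$ and $R$. If $T_c=\infty$ and $\delta>0$, then $T\ge c\log\frac1{\eps+\sqrt\nu}$ with $c=\min\{\delta,1/20\}/\Lambda$.
\end{theorem}

The two other results of \cite{CeciSeis} come out of the same argument. The first concerns the full vorticity. For signed measures of equal total mass, we set $W_1(f,g)=\sup\{\int\zeta\,d(f-g):\|\nabla\zeta\|_{L^\infty}\le1\}$.

\begin{cor}\label{C1}
In the situation of Theorem \ref{T1}, we have for $t\le T$
\[
W_1\Big(\omega(t),\sum_ia_i\delta_{Y_i(t)}\Big)\le Ce^{\Lambda t}\big(\eps+\sqrt{\nu t}\big).
\]
\end{cor}

The second concerns the centers and their velocities.

\begin{theorem}\label{T2}
In the situation of Theorem \ref{T1}, we have for all $i$ and $t\le T$
\[
|X_i(t)-Y_i(t)|+|\dot X_i(t)-\dot Y_i(t)|\le Ce^{\Lambda t}\big(\eps+\sqrt{\nu t}\big).
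\]
\end{theorem}

We do not need the data to be compactly supported. Moreover, only the $L^p$ norm of the total vorticity enters the proof, so components of opposite signs may overlap and cancel initially. As in \cite{CeciSeis}, no logarithmic lower bound on $T$ is claimed for $\delta=0$.

\section{Proofs}\label{Sec3}

We write $A\lesssim B$ if $A\le CB$ with a constant that depends only on $N$, the $a_i$, $d$, $p$ and $\gamma$. It is important that these constants do not depend on the rate $\Lambda\ge1$, which is chosen last. We may assume that $\gamma\ge2$, since increasing $\gamma$ weakens \eqref{H1}. We may also assume that $p<\infty$, since for small $\eps$ the bound \eqref{H1} with $p=\infty$ implies the one with $p=4$ by interpolation. We abbreviate $\lambda=\eps+\sqrt\nu$ and take $\eps_0$, $\nu_0$ so small that
\begin{equation}\label{small}
\lambda^{1/20}\le\min\{1,d/60\}.
\end{equation}

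Fix an integer $n$ with $n(1-2/p)\ge\gamma+1$, and put $k=20(n+1)$ and $\beta_0=2n+2$. We work with three lengths: the core size, the truncation scale and the cut-off radius,
\[
\sigma(t)=\sqrt{\eps^2+\nu t},\qquad h(t)=\sigma(t)^n,\qquad \rho(t)=\big(R+\lambda^{1/10}\big)e^{\Lambda t}.
\]
By \eqref{small}, $\rho(0)\le d/10$. We let $T$ be the largest time in $[0,T_c]$ with $\rho(T)\le d/6$. Since $\sigma\le\lambda e^t$, we have
\begin{equation}\label{scales}
\sigma^{1/10}\le\rho\le d/6\qquad\text{on }[0,T].
\end{equation}

Let $\chi:[0,\infty)\to[0,1]$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. In terms of the probability densities $f_i(t,z)=\omega_i(t,Y_i(t)+z)/a_i$, the quantity to be estimated is
\[
M(t)=\sum_{i}\int\Phi(t,z)f_i(t,z)\,dz,\qquad \Phi(t,z)=\sigma^2+|z|^2+\frac1{h^{2}}\,\chi\left(\frac{|z|}{\rho}\right)^k.
\]
The weight $\Phi$ is radial and increasing in $|z|$. Because $2\rho\le d/3$, it satisfies
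\begin{equation}\label{lower}
\Phi(t,z)\ge\sigma^2+|z|^2+h^{-2}\one_{|z|\ge d/3}\qquad\text{for }t\le T.
\end{equation}

\subsection{Proof of the estimate on $M$}

Let $K_h(z)=K(z)\one_{|z|\ge h}$. Like $K$, this kernel is odd and orthogonal to $z$. We split the velocity in the frame of the $i$-th point vortex into a truncated self-interaction and a remainder $F_i$, defined by
\begin{equation}\label{split}
u(t,Y_i+z)-\dot Y_i=a_i\,(K_h*f_i)(t,z)+F_i(t,z).
\end{equation}
Our first lemma bounds this remainder.

\begin{lemma}\label{L1}
There is a constant $L\lesssim1$ such that, at any time $t\le T$ with $\sigma\le1$,
\begin{equation}\label{Fbound}
|F_i(z)|\le L\big(|z|+\sqrt M+h^{-1}\one_{|z|\ge d/3}\big).
\end{equation}
Consequently, $\int|F_i|^2f_i\,dz\lesssim M$.
\end{lemma}

\begin{proof}
By \eqref{NS} and \eqref{pvs},
\begin{align*}
F_i(z)&=\big((K-K_h)*\omega\big)(Y_i+z)+\sum_{j\ne i}a_j\int D_{ij}(z,y)f_j(y)\,dy,\\
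D_{ij}(z,y)&=K_h(Y_i-Y_j+z-y)-K(Y_i-Y_j).
\end{align*}
We have $\|\omega(t)\|_{L^p}\lesssim\sigma^{-\gamma}$. This follows from \eqref{H1} if $\nu t\le\eps^2$, and otherwise from the smoothing estimate \eqref{nash} in the appendix, which gives $\|\omega(t)\|_{L^p}\lesssim\sigma^{-2}$. H\"older's inequality and the choice of $n$ now yield
\[
\|(K-K_h)*\omega\|_{L^\infty}\lesssim h^{1-2/p}\sigma^{-\gamma}\le\sigma\le\sqrt M .
\]

Next, $h\le\sigma^{1/10}\le d/6$ by \eqref{scales}. If $|z|,|y|<d/3$, then the segment from $Y_i-Y_j$ to $Y_i-Y_j+z-y$ stays outside $B_{d/3}(0)$, where $K_h=K$ and $|\nabla K|\lesssim1$. Hence $|D_{ij}|\lesssim|z|+|y|$ in this case. In all cases, $|D_{ij}|\lesssim 1/h$. Together with \eqref{lower}, this shows that
\[
|D_{ij}(z,y)|\lesssim|z|+h^{-1}\one_{|z|\ge d/3}+\sqrt{\Phi(y)} .
\]
As $\int\sqrt\Phi\,f_j\,dy\le\sqrt M$, we obtain \eqref{Fbound}. The last assertion follows because \eqref{Fbound} and \eqref{lower} give $|F_i|^2\lesssim\Phi+M$.
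\end{proof}

The second lemma explains the high power of $\chi$. Although the penalty is as large as $\sigma^{-2n}$, differentiating it twice costs only a factor $\sigma^{-1/2}$.

\begin{lemma}\label{L2}
Write $\nabla\Phi(z)=g(|z|)z$. At any time $t\le T$,
\[
|g'(|z|)|+|\Delta\Phi(z)-4|\lesssim\sigma^{-1/2}\,\Phi(z).
\]
\end{lemma}

\begin{proof}
We have $g(r)=2+kh^{-2}(\rho r)^{-1}(\chi^{k-1}\chi')(r/\rho)$. The left-hand side therefore vanishes unless $\rho<|z|<2\rho$. In this annulus, since $\rho\lesssim1$, it is bounded by a constant times $h^{-2}\rho^{-3}\chi^{k-2}$, with $\chi=\chi(|z|/\rho)$. Put $\ell=\sigma^{1/10}$. Then $\rho\ge\ell$ by \eqref{scales}, and $h^{-2}=\sigma^2\ell^{-k}$ by the choice of $k$. Using $s^{k-2}\le1+s^k$ for $s\ge0$, we find
\[
\frac{\chi^{k-2}}{h^2\rho^3}\le\frac{\sigma^2}{\ell^5}\Big(\frac\chi\ell\Big)^{k-2}\le\frac{\sigma^2+h^{-2}\chi^k}{\ell^5}\le\sigma^{-1/2}\,\Phi .\qedhere
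\]
\end{proof}

We can now derive the differential inequality.

\begin{prop}\label{P1}
There is a constant $C_1\lesssim1$ such that, if $\Lambda\ge2L$, then
\[
\dot M\le C_1(M+\nu)
\]
at every time $t\in(0,T]$ at which $M\le\sigma$.
\end{prop}

\begin{proof}
From $\sigma^2\le M\le\sigma$ we get $\sigma\le1$. Thus Lemma \ref{L1} applies, and $\sqrt M\le\sigma^{1/2}\le\rho$ by \eqref{scales}.

The density $f_i$ solves the advection-diffusion equation with the bounded, divergence-free velocity \eqref{split}. Since $f_i$ has a finite second moment, and $\Phi-|z|^2$ depends only on time for large $|z|$, we may test this equation with $\Phi$. This shows that $M$ is continuous on $[0,T]$ and differentiable for $t>0$, with
\begin{align*}
\frac{d}{dt}\int\Phi f_i\,dz&=\int(\partial_t\Phi+F_i\cdot\nabla\Phi)f_i\,dz+\nu\int\Delta\Phi\,f_i\,dz\\
&\quad+a_i\iint\nabla\Phi(z)\cdot K_h(z-y)f_i(z)f_i(y)\,dy\,dz\\
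&=I_1+I_2+a_iI_3 .
\end{align*}

We begin with the transport term. In the annulus $\rho<|z|<2\rho$, we have $\sqrt M\le|z|<d/3$, so that $|F_i|\le2L|z|\le\Lambda|z|$ by \eqref{Fbound}. As $\chi'(|z|/\rho)$ vanishes elsewhere,
\[
(\partial_t+F_i\cdot\nabla)\,\chi\Big(\frac{|z|}\rho\Big)=\frac1\rho\,\chi'\Big(\frac{|z|}\rho\Big)\Big(F_i\cdot\frac z{|z|}-\Lambda|z|\Big)\le0 .
\]
The factor $h^{-2}$ decreases in time as well, so the penalty makes a nonpositive contribution to $I_1$. By the Cauchy--Schwarz inequality and Lemma \ref{L1},
\[
I_1\le\nu+2\int|z||F_i|f_i\,dz\lesssim\nu+M .
\]

For the viscous term, Lemma \ref{L2} and $M\le\sigma\le1$ give
\[
|I_2|\lesssim\nu+\nu\sigma^{-1/2}M\lesssim\nu .
\]

It remains to treat the self-interaction. We symmetrize in $z$ and $y$, using that $K_h$ is odd and that $z\cdot K_h(z-y)=y\cdot K_h(z-y)$:
\[
I_3=\frac12\iint\big(g(|z|)-g(|y|)\big)\,y\cdot K_h(z-y)\,f_i(z)f_i(y)\,dy\,dz .
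\]
The integrand is symmetric, so it suffices to consider $|y|\le|z|$. There, Lemma \ref{L2} and the monotonicity of $\Phi$ imply $|g(|z|)-g(|y|)|\lesssim\sigma^{-1/2}\Phi(z)|z-y|$. Since $|z-y||K_h(z-y)|\le1$, we conclude that
\[
|I_3|\lesssim\sigma^{-1/2}\int\Phi f_i\,dz\int|y|f_i\,dy\le\sigma^{-1/2}M^{3/2}\le M .
\]
Summing over $i$ completes the proof.
\end{proof}

\subsection{Derivation of the main estimates}

The constants $L$ and $C_1$ do not depend on $\Lambda$, so we may now fix $\Lambda=\max\{2L,C_1+1\}$.

\begin{proof}[Proof of the estimate in Theorem \ref{T1}]
By \eqref{H1}, $|X_i(0)-\bar Y_i|\le\eps$. Since $\rho(0)\ge R+\eps$, the penalty initially sees only vorticity outside $B_R(X_i(0))$. Hence \eqref{H1}, \eqref{H2} and $\beta\ge2n+2$ give
\[
M(0)\le N\big(2\eps^2+\eps^{\beta-2n}\big)\le3N\eps^2 .
\]
Put $C_2=\max\{3N,C_1\}$. We decrease $\eps_0$ and $\nu_0$ so that $C_2\,d\,\lambda^{9/10}\le3$ and $3N\eps<1$. In particular, $M(0)<\sigma(0)$.

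Let $t\le T$ be such that $M\le\sigma$ on $[0,t]$. Proposition \ref{P1} and Gronwall's lemma yield
\begin{equation}\label{main}
M(t)\le e^{C_1t}\big(M(0)+C_1\nu t\big)\le C_2e^{C_1t}\sigma(t)^2 .
\end{equation}
We recall that $\sigma(t)\le\lambda e^t$ and $\lambda^{1/10}e^{\Lambda t}\le\rho(t)\le d/6$. Therefore
\[
\frac{M(t)}{\sigma(t)}\le C_2\lambda e^{\Lambda t}\le\frac{C_2\,d}6\,\lambda^{9/10}\le\frac12 .
\]
By continuity, $M\le\sigma$ holds on all of $[0,T]$, and so does \eqref{main}. This proves the estimate, because
\[
W_2\left(\frac{\omega_i(t)}{a_i},\delta_{Y_i(t)}\right)^2=\int|z|^2f_i\,dz\le M(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We have $X_i-Y_i=\int zf_i\,dz$. Its time derivative is the integral of the velocity \eqref{split} against $f_i$. This equals $\int F_if_i\,dz$, since $K_h$ is odd. By Lemma \ref{L1}, both quantities are $\lesssim\sqrt M$, and we conclude with \eqref{main}.
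\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Testing with $1$-Lipschitz functions shows that the distance is at most $\sum_i|a_i|\int|z|f_i\,dz\lesssim\sqrt M$, and \eqref{main} applies again.
\end{proof}

\subsection{Proof of the lower bound on $T$}

By definition, $T=\min\{T_c,\frac1\Lambda\log\frac d{6\rho(0)}\}$. From \eqref{H2} and \eqref{small} we get
\[
\rho(0)=R+\lambda^{1/10}\le\frac d{12}\lambda^\delta+\frac d{60}\lambda^{1/20}\le\frac d{10}\lambda^{\min\{\delta,1/20\}} .
\]
This gives \eqref{Tbound} and completes the proof of Theorem \ref{T1}.\qed

\section*{Appendix: The smoothing estimate}

In Lemma \ref{L1} we used that solutions of \eqref{NS} satisfy
\begin{equation}\label{nash}
\|\omega(t)\|_{L^p}\le C_p\,(\nu t)^{-(1-1/p)}\|\bar\omega\|_{L^1}
\end{equation}
for $2<p<\infty$, together with $\|\bar\omega\|_{L^1}\le\sum_i|a_i|$. The estimate is classical, see for instance \cite{CarlenLoss}. For completeness, we derive it by Nash's method \cite{Nash}.

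Put $E=\|\omega\|_{L^p}^p$, $A=\|\bar\omega\|_{L^1}$ and $p'=p/(p-1)$. Since $u$ is divergence-free,
\[
\dot E=-\frac{4\nu}{p'}\big\|\nabla|\omega|^{p/2}\big\|_{L^2}^2 .
\]
We use H\"older's inequality, then the Sobolev inequality $\|v\|_{L^2}\le\|\nabla v\|_{L^1}$ for $v=|\omega|^{(p+1)/2}$, and then the Cauchy--Schwarz inequality, to obtain
\[
E^{p'}\le A^{p'-1}\int|\omega|^{p+1}\,dx\le C_pA^{p'}\big\|\nabla|\omega|^{p/2}\big\|_{L^2}^2 .
\]
Hence, as long as $E>0$, the quantity $E^{1-p'}=\|\omega\|_{L^p}^{-p'}$ increases at a rate of at least $c_p\nu A^{-p'}$. Integrating in time gives \eqref{nash}.

\begin{thebibliography}{99}

\bibitem{BenArtzi}
{\sc Ben-Artzi, M.}
Global solutions of two-dimensional Navier--Stokes and Euler equations.
{\em Arch. Rational Mech. Anal. 128} (1994), 329--358.

\bibitem{CarlenLoss}
{\sc Carlen, E.~A., and Loss, M.}
Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier--Stokes equation.
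{\em Duke Math. J. 81} (1995), 135--157.

\bibitem{CeciSeis}
{\sc Ceci, S., and Seis, C.}
On the dynamics of vortices in viscous 2D flows.
{\em Math. Ann. 388} (2024); arXiv:2203.07185.

\bibitem{CetroneSerafini}
{\sc Cetrone, D., and Serafini, G.}
Long time evolution of fluids with concentrated vorticity and convergence to the point-vortex model.
{\em Rend. Mat. Appl. 39} (2018), 29--78.

\bibitem{Gallay11}
{\sc Gallay, T.}
Interaction of vortices in weakly viscous planar flows.
{\em Arch. Ration. Mech. Anal. 200} (2011), 445--490.

\bibitem{Gallay12}
{\sc Gallay, T.}
Stability and interaction of vortices in two-dimensional viscous flows.
{\em Discrete Contin. Dyn. Syst. Ser. S 5} (2012), 1091--1131.

\bibitem{Helmholtz}
{\sc Helmholtz, H.}
\"Uber Integrale der hydrodynamischen Gleichungen, welche den Wirbelbewegungen entsprechen.
{\em J. Reine Angew. Math. 55} (1858), 25--55.

\bibitem{ISG}
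{\sc Iftimie, D., Sideris, T.~C., and Gamblin, P.}
On the evolution of compactly supported planar vorticity.
{\em Comm. Partial Differential Equations 24} (1999), 1709--1730.

\bibitem{Kirchhoff}
{\sc Kirchhoff, G.~R.}
{\em Vorlesungen \"uber mathematische Physik}.
Teubner, Leipzig, 1876.

\bibitem{Marchioro90}
{\sc Marchioro, C.}
On the vanishing viscosity limit for two-dimensional Navier--Stokes equations with singular initial data.
{\em Math. Methods Appl. Sci. 12} (1990), 463--470.

\bibitem{Marchioro98}
{\sc Marchioro, C.}
On the inviscid limit for a fluid with a concentrated vorticity.
{\em Comm. Math. Phys. 196} (1998), 53--65.

\bibitem{MP83}
{\sc Marchioro, C., and Pulvirenti, M.}
Euler evolution for singular initial data and vortex theory.
{\em Comm. Math. Phys. 91} (1983), 563--572.

\bibitem{MP93}
{\sc Marchioro, C., and Pulvirenti, M.}
Vortices and localization in Euler flows.
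{\em Comm. Math. Phys. 154} (1993), 49--61.

\bibitem{Meyer}
{\sc Meyer, D.}
Long time confinement of multiple concentrated vortices.
{\em Preprint arXiv:2506.01477} (2025).

\bibitem{Nash}
{\sc Nash, J.}
Continuity of solutions of parabolic and elliptic equations.
{\em Amer. J. Math. 80} (1958), 931--954.

\bibitem{Nguyen}
{\sc Nguyen, T.~T.}
From Navier--Stokes to point vortex dynamics without asymptotic expansions.
{\em Preprint arXiv:2612.38203} (2026).

\bibitem{Zbarsky}
{\sc Zbarsky, S.}
From point vortices to vortex patches in self-similar expanding configurations.
{\em Comm. Math. Phys. 388} (2021); arXiv:1912.10862.

\end{thebibliography}

\end{document}
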